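\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dive}{div}

\allowdisplaybreaks

\begin{document}

\title[Analytic vectors for sums of squares]{An elementary proof of the microlocal regularity of analytic vectors for sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinni and Derridj showed that an analytic vector of a H\"ormander sum of squares with analytic coefficients is microlocally of Gevrey class $\nu$ at every characteristic point of length $\nu$. We give a short self-contained proof, which iterates one weighted $L^{2}$ inequality. It uses no pseudodifferential calculus and no additional variable, and it quotes no subelliptic estimate. The same argument covers Gevrey vectors and Gevrey coefficients.

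\vspace{0.5em}
Chinni et Derridj ont montr\'e qu'un vecteur analytique d'une somme de carr\'es de H\"ormander \`a coefficients analytiques est microlocalement de classe de Gevrey $\nu$ en tout point caract\'eristique de longueur $\nu$. Nous en donnons une preuve courte et autonome, par it\'eration d'une seule in\'egalit\'e $L^{2}$ \`a poids. Elle s'applique aussi aux vecteurs et aux coefficients de classe de Gevrey.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This note concerns the Gevrey wave front set of a function whose iterates under a sum of squares satisfy analytic bounds. On an open set $U\subset\R^{n}$ consider
\begin{equation}\label{P}
P=\sum_{j=1}^{m}X_{j}^{2},\qquad X_{j}=\sum_{\ell=1}^{n}a_{j\ell}(x)\,\partial_{\ell},
\end{equation}
where the $a_{j\ell}$ are smooth and real. Writing the fields with $D=-i\partial$ would only change the sign of $P$. We identify a vector field $Y$ with its vector of coefficients $Y(x)$, and call $Y(x,\xi)=Y(x)\cdot\xi$ its symbol. The Poisson bracket of two such symbols is the symbol of the commutator of the fields.

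\begin{definition}\label{length}
For $x_{0}\in U$ and $\xi_{0}\neq0$, the length $\nu(x_{0},\xi_{0})$ is the least $k$ such that $Y(x_{0},\xi_{0})\neq0$ for some iterated commutator $Y$ of length $k$ of the fields $X_{j}$. The $X_{j}$ themselves have length one, so the characteristic set $\Char(P)$ is the set where $\nu\geq2$.
\end{definition}

H\"ormander's condition \cite{H67} says that the length is finite everywhere.

\begin{definition}\label{vectors}
Let $s\geq1$. A distribution $u$ on $U$ is a Gevrey vector of order $s$ for $P$, written $u\in G^{s}(U;P)$, if each compact $K\subset U$ admits a constant $A$ with
\begin{equation}\label{iterates}
\|P^{k}u\|_{L^{2}(K)}\leq A^{2k+1}\bigl((2k)!\bigr)^{s},\qquad k=0,1,2,\dots
\end{equation}
The elements of $G^{1}(U;P)$ are the analytic vectors.
\end{definition}

For an elliptic operator with analytic coefficients, analytic vectors are analytic functions, by the theorem of Kotake and Narasimhan \cite{KN}. The local regularity of Gevrey vectors of H\"ormander's operators was obtained by Derridj \cite{D1,D2}; see also Tartakoff \cite{T}. On the microlocal side, Albano, Bove and Chinni \cite{ABC} proved Gevrey hypoellipticity of order $\nu$ at a point of length $\nu$, and Chinni and Derridj \cite{CD} reached the same order for analytic vectors. Later microlocal work of these two authors, on degenerate elliptic operators of second order, is reported in \cite{D3}.

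Our purpose is a simple proof of the main theorem of \cite{CD}. That theorem is the last sentence of the following statement.

\begin{theorem}\label{main}
Let $(x_{0},\xi_{0})\in\Char(P)$ have finite length $\nu$, let $s\geq1$, and assume that the $a_{j\ell}$ belong to the Gevrey class $G^{s\nu}(U)$. Then $(x_{0},\xi_{0})\notin WF_{s\nu}(u)$ for every $u\in G^{s}(U;P)$.

In particular, if the fields are real analytic and satisfy H\"ormander's condition, and $u$ is an analytic vector for $P$, then $(x_{0},\xi_{0})\notin WF_{\nu(x_{0},\xi_{0})}(u)$ for every $(x_{0},\xi_{0})\in\Char(P)$.
\end{theorem}

\noindent
The Gevrey wave front set is understood as in \cite{CD}; see Definition \ref{WF}.

\begin{remark}
We compare the statement with that of \cite{CD}.
\begin{itemize}
\item[i)] Extensions to integer $s$ and to certain lower order terms are indicated in \cite[Remark 1]{CD}. We allow any real $s\geq1$ because it costs nothing, and we treat the lower order terms in Remark \ref{lower}. Our contribution is the proof, and we claim no priority for these extensions.
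\item[ii)] For the sharpness of the index, \cite{CD} refers to an example in \cite{BCCJ}.
\end{itemize}
\end{remark}

The proof in \cite{CD} adds a variable $t$. It applies to the enlarged operator the subelliptic estimate of \cite{ABC} on the FBI side, after a deformation of the Lagrangian within the complex calculus of Grigis and Sj\"ostrand \cite{GS}. It then compares the wave front set of a solution with that of its trace on $t=0$.

We use none of these tools. For a large frequency $\lambda$ and an integer $N\approx\eps\lambda^{1/(s\nu)}$, we write down a function $w$ that localizes near $x_{0}$ and a Fourier multiplier $M$ that localizes near $\lambda\xi_{0}$. We show that
\[
\|M(wf)\|_{L^{2}}\leq C\lambda^{-2/\nu}\|M(wPf)\|_{L^{2}}+Ce^{-cN}\|f\|_{L^{2}(B)}
\]
for a small ball $B$, and we apply this inequality $N$ times. Only one frequency scale occurs at a time, so the sharp subelliptic estimates of \cite{RS,BCN} can be replaced by the following observation. A commutator of flows, each run for a time $t$, moves points by about $t^{\nu}Y$. For a suitable $t\approx\lambda^{-1/\nu}$ it therefore nearly reverses the sign of the wave $e^{i\lambda x\cdot\xi_{0}}$ close to $x_{0}$. We do not even need to know that $u$ is smooth.

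Several ideas are borrowed. The use of commutators of flows goes back to H\"ormander \cite{H67}, and ter Elst and Robinson \cite{ER} used it to prove the sharp subelliptic estimate in its non-microlocal form. Iterating an energy inequality without adding a variable is the strategy of Tartakoff \cite{T} for the local theorem. His paper, which also writes commutators as integral operators on the Fourier side, is the closest to ours in method. Exponential weights in energy estimates are classical \cite{A}, and $M$ is given by a temperate weight in the sense of \cite[Section 10.1]{H2}. The pair $w$, $M$ plays the part of the deformed weight in \cite{GS,ABC,CD}, and its strength is modelled on those papers.

\section{Background on weighted norms and a microlocal subelliptic estimate}

We fix $(x_{0},\xi_{0})$, $\nu$ and $s$ as in Theorem \ref{main} and put $\sigma=s\nu$, so that $\sigma\geq\nu\geq2$. The norm and the scalar product of $L^{2}(\R^{n})$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, the norm of $L^{2}(B)$ is $\|\cdot\|_{B}$, and $H^{k}=H^{k}(\R^{n})$ is the Sobolev space.

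\bigskip
\paragraph{\textbf{The Gevrey Wave Front Set.}}
The FBI transform of a compactly supported distribution $f$ is $Tf(z,\lambda)=\int e^{-\lambda(z-y)^{2}/2}f(y)\,dy$. For $z=x-i\xi$, expanding the square gives
\begin{equation}\label{FBI}
e^{-\lambda|\xi|^{2}/2}|Tf(z,\lambda)|=|\langle f,\gamma_{z}\rangle|,
\qquad \gamma_{z}(y)=e^{i\lambda y\cdot\xi-\lambda|y-x|^{2}/2}.
\end{equation}

\begin{definition}\label{WF}
Let $u\in\mathscr{D}'(U)$, and let $\psi\in C_{0}^{\infty}(U)$ equal $1$ near $x_{0}$. Then $(x_{0},\xi_{0})\notin WF_{\sigma}(u)$ means that, for some $C,c>0$, the quantity \eqref{FBI} with $f=\psi u$ is at most $Ce^{-c\lambda^{1/\sigma}}$ for all $\lambda\geq1$ and all $z$ in a neighborhood of $x_{0}-i\xi_{0}$. The choice of $\psi$ is immaterial.
\end{definition}

We use three textbook facts on the class $G^{\sigma}$, $\sigma>1$, and its subspace $G_{0}^{\sigma}$ of compactly supported functions \cite[Chapter 1]{R}. First, $G^{\sigma}$ is an algebra that is stable under differentiation and contains the analytic functions. Second, it contains cut-off functions with values in $[0,1]$, equal to $1$ on a given compact set and supported in a given neighborhood of it. Third, each $a\in G_{0}^{\sigma}(\R^{n})$ satisfies
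\begin{equation}\label{decay}
|\hat a(\theta)|\leq C_{a}e^{-c_{a}|\theta|^{1/\sigma}}\qquad\text{for some }C_{a},c_{a}>0.
\end{equation}

The theorem is local. After multiplying the fields by such a cut-off, equal to $1$ near $x_{0}$, and shrinking $U$, we assume from now on that $a_{j\ell}\in G_{0}^{\sigma}(\R^{n})$.

\bigskip
\paragraph{\textbf{A Fourier Multiplier.}}
For $0<\eps\leq1\leq\lambda$ set
\[
N=\lfloor\eps\lambda^{1/\sigma}\rfloor,\qquad
\rho(\xi)=1+\Bigl|\frac{\xi}{\lambda}-\xi_{0}\Bigr|,\qquad
M=\rho(D)^{-N}.
\]
All estimates below are asserted for $\eps$ small enough and $\lambda\geq\lambda_{0}(\eps)$; in particular $N\geq2$. \emph{Their constants do not depend on $\eps$ or $\lambda$.} We write
\[
\|f\|_{M}=\|Mf\|,\qquad\langle f,h\rangle_{M}=\langle Mf,Mh\rangle.
\]
Since $M$ maps $H^{k}$ into $H^{k+2}$, these expressions make sense on $H^{-2}$. Note that $\|f\|_{M}\leq\|f\|$.

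\begin{proposition}\label{multiplier}
Let $a\in G_{0}^{\sigma}(\R^{n})$ be fixed. For all $f,h\in H^{-1}$,
\begin{gather}
\|[M,a]f\|\leq CN\lambda^{-1}\|f\|_{M},\qquad \|af\|_{M}\leq C\|f\|_{M},\label{Ma}\\
\|[M,X_{j}]f\|\leq CN\|f\|_{M},\label{MX}\\
\bigl|\langle X_{j}f,h\rangle_{M}+\langle f,X_{j}h\rangle_{M}\bigr|\leq CN\|f\|_{M}\|h\|_{M}.\label{skew}
\end{gather}
\end{proposition}

\begin{proof}
The Fourier transform of $[M,a]f$ at $\xi$ is
\[
(2\pi)^{-n}\int\hat a(\xi-\eta)\bigl(\rho(\xi)^{-N}-\rho(\eta)^{-N}\bigr)\hat f(\eta)\,d\eta.
\]
Put $\theta=\xi-\eta$. As $|\rho(\xi)-\rho(\eta)|\leq|\theta|/\lambda$ and $\rho\geq1$, both $\rho(\xi)$ and $\rho(\eta)$ are at least $\rho(\eta)/(1+|\theta|/\lambda)$. The mean value theorem for $r\mapsto r^{-N}$ gives
\begin{align*}
\bigl|\rho(\xi)^{-N}-\rho(\eta)^{-N}\bigr|
&\leq\frac{N|\theta|}{\lambda}\Bigl(1+\frac{|\theta|}{\lambda}\Bigr)^{N+1}\rho(\eta)^{-N-1}\\
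&\leq\frac{N|\theta|}{\lambda}\,e^{2\sigma\eps|\theta|^{1/\sigma}}\rho(\eta)^{-N-1},
\end{align*}
where we used $1+r\leq(1+r^{1/\sigma})^{\sigma}\leq e^{\sigma r^{1/\sigma}}$ and $N+1\leq2\eps\lambda^{1/\sigma}$. If $4\sigma\eps\leq c_{a}$, then by \eqref{decay} the $L^{1}$ norm of $|\theta|e^{2\sigma\eps|\theta|^{1/\sigma}}\hat a(\theta)$ is bounded independently of $\eps$. Young's inequality and Plancherel's theorem yield
\[
\|[M,a]f\|\leq CN\lambda^{-1}\|\rho(D)^{-1}Mf\|,\qquad f\in H^{-2}.
\]
This implies \eqref{Ma}, because $\rho\geq1$, $N\leq\lambda$ and $a$ is bounded. It also implies \eqref{MX}, because $[M,X_{j}]=\sum_{\ell}[M,a_{j\ell}]\partial_{\ell}$ and $|\xi|\leq(1+|\xi_{0}|)\lambda\rho(\xi)$. Finally $Mf,Mh\in H^{1}$, and $X_{j}$ is real, so
\[
\langle X_{j}Mf,Mh\rangle+\langle Mf,X_{j}Mh\rangle=-\langle(\dive X_{j})Mf,Mh\rangle.
\]
Together with \eqref{MX} this gives \eqref{skew}.
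\end{proof}

The bound required of $\eps$ depends on $a$, but the proposition will be applied to only finitely many fixed functions.

\bigskip
\paragraph{\textbf{The Estimate at One Frequency.}}
The bracket hypothesis enters only through the next result.

\begin{proposition}\label{subelliptic}
There are an open ball $B\Subset U$ centered at $x_{0}$ and a constant $C_{0}\geq1$ such that, for all large $\lambda$ and all $v\in H^{1}$,
\begin{equation}\label{sub}
\|v\|_{B}\leq C_{0}\lambda^{-1/\nu}\sum_{j=1}^{m}\|X_{j}v\|+C_{0}\|(\rho(D)-1)v\|.
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $v\in C_{0}^{\infty}(\R^{n})$. Let $e^{tX_{j}}$ denote composition with the flow of $X_{j}$ at time $t$. Its Taylor series at $t=0$ is $\sum_{k}t^{k}X_{j}^{k}/k!$, and the Taylor series of a product of such operators is the formal product of their series.

For each commutator $Y$ of length $k$ there is a finite product of factors $e^{\pm tX_{j}}$ with Taylor series $1+t^{k}Y+O(t^{k+1})$. This is clear for $k=1$. It follows in general by induction: if $S$ and $S'$ correspond to $Y$ and $Y'$, of lengths $k$ and $k'$, then
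\begin{align*}
SS'S^{-1}S'^{-1}&=1+[S-1,S'-1]\,S^{-1}S'^{-1}\\
&=1+t^{k+k'}[Y,Y']+O(t^{k+k'+1}).
\end{align*}

Choose $Y$ of length $\nu$ with $Y(x_{0},\xi_{0})\neq0$, and let $S_{t}$ be the corresponding product. Then $S_{t}v=v\circ\Phi_{t}$, where the diffeomorphisms $\Phi_{t}$ are smooth in $(t,x)$ and equal to the identity outside a fixed compact set. Applying the expansion to the coordinate functions, we get
\begin{equation}\label{Phi}
\Phi_{t}(x)=x+t^{\nu}Y(x)+O(t^{\nu+1}),\qquad\partial_{t}\Phi_{t}(x)=O(t^{\nu-1}),
\end{equation}
uniformly for $x\in\R^{n}$ and $0\leq t\leq1$. For these $t$ the Jacobians of the flows are bounded above and below, so $e^{\pm tX_{j}}$ and $S_{t}$ are uniformly bounded on $L^{2}$. Hence
\begin{equation}\label{two}
\|S_{t}v-v\|\leq Ct\sum_{j}\|X_{j}v\|,\qquad\|S_{t}v-v\|\leq Ct^{\nu}\|\nabla v\|.
\end{equation}
Indeed, the first bound follows from $e^{\pm tX_{j}}v-v=\pm\int_{0}^{t}e^{\pm rX_{j}}X_{j}v\,dr$ and the identity $R_{1}\cdots R_{L}-1=\sum_{k}R_{1}\cdots R_{k-1}(R_{k}-1)$. The second follows from $S_{t}v-v=\int_{0}^{t}\partial_{r}\Phi_{r}\cdot S_{r}(\nabla v)\,dr$ and \eqref{Phi}.

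Now apply the second bound to $e^{-i\lambda x\cdot\xi_{0}}v$, whose gradient has norm $\lambda\|(\rho(D)-1)v\|$. With $\omega(x)=\lambda(\Phi_{t}(x)-x)\cdot\xi_{0}$, it reads
\[
\|S_{t}v-e^{i\omega}v\|\leq C\lambda t^{\nu}\|(\rho(D)-1)v\|.
\]
Combining this with the first bound for $v$ itself, we obtain
\[
\|(e^{i\omega}-1)v\|\leq Ct\sum_{j}\|X_{j}v\|+C\lambda t^{\nu}\|(\rho(D)-1)v\|.
\]
Define $t$ by $\lambda t^{\nu}|Y(x_{0},\xi_{0})|=\pi$. By \eqref{Phi},
\[
\omega(x)=\pm\pi+O\bigl(|x-x_{0}|+\lambda^{-1/\nu}\bigr).
\]
So $|e^{i\omega}-1|\geq1$ on a fixed small ball $B$ when $\lambda$ is large, and \eqref{sub} follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $B$ be the ball of Proposition \ref{subelliptic}. Fix $g,\chi\in G_{0}^{\sigma}(B)$ with $0\leq g\leq1$, $g=1$ near $x_{0}$, and $\chi=1$ on $\supp g$. The weight in the $x$ variable is
\[
w=e^{N(g-1)}-e^{-N}.
\]
It is supported in $\supp g$, satisfies $0\leq w\leq1$, and equals $1-e^{-N}$ where $g=1$. In the first two steps we prove that, for some constants $C_{1}>0$ and $0<c_{1}<1$,
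\begin{equation}\label{key}
\|wf\|_{M}\leq C_{1}\lambda^{-2/\nu}\|wPf\|_{M}+C_{1}e^{-c_{1}N}\|f\|_{B},\qquad f\in L^{2}(B).
\end{equation}
Given $f$, put $h=wf\in L^{2}(\R^{n})$ and
\[
V=\|h\|_{M}+e^{-N}\|f\|_{B},\qquad E=\Bigl(\sum_{j}\|X_{j}h\|_{M}^{2}\Bigr)^{1/2}.
\]
All these norms are finite, since $h$, $X_{j}h$ and $wPf$ lie in $H^{-2}$.

\medskip
\noindent
\textbf{Step one}: an energy inequality. We have
\[
X_{j}w=N(X_{j}g)(w+e^{-N}),\qquad
Pw=\Bigl(NPg+N^{2}\sum_{j}(X_{j}g)^{2}\Bigr)(w+e^{-N}).
\]
The functions $X_{j}g$, $(X_{j}g)^{2}$ and $Pg$ belong to $G_{0}^{\sigma}(B)$, so \eqref{Ma} gives
\begin{equation}\label{dw}
\|(X_{j}w)f\|_{M}\leq CNV,\qquad\|(Pw)f\|_{M}\leq CN^{2}V.
\end{equation}
Let $F_{j}=wX_{j}f-(X_{j}w)f\in H^{-1}$. By Leibniz' rule,
\[
X_{j}h=F_{j}+2(X_{j}w)f,\qquad\sum_{j}X_{j}F_{j}=wPf-(Pw)f.
\]
In particular $\|F_{j}\|_{M}\leq E+CNV$. Using \eqref{dw} and \eqref{skew} we find
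\begin{align*}
E^{2}&\leq\Bigl|\sum_{j}\langle F_{j},X_{j}h\rangle_{M}\Bigr|+CNVE\\
&\leq\bigl|\langle wPf-(Pw)f,h\rangle_{M}\bigr|+CNV(E+NV)\\
&\leq V\|wPf\|_{M}+CNV(E+NV).
\end{align*}
Since $CNVE\leq\frac12E^{2}+\frac12C^{2}N^{2}V^{2}$, it follows that
\begin{equation}\label{energy}
E^{2}\leq2V\|wPf\|_{M}+CN^{2}V^{2}.
\end{equation}

\medskip
\noindent
\textbf{Step two}: proof of \eqref{key}. We estimate $v=Mh\in H^{2}$ separately outside and inside $B$. Outside $B$ we have $\chi=0$, so $v=M(\chi h)=[M,\chi]h$ there. By \eqref{Ma},
\[
\|v\|_{L^{2}(\R^{n}\setminus B)}\leq CN\lambda^{-1}V.
\]
Inside $B$ we use \eqref{sub}. For its first term, \eqref{MX} gives $\|X_{j}v\|\leq E+CNV$. For its second term, put $\delta=1/(2C_{0})$ and $c_{1}=\log(1+\delta)\in(0,1)$. The two cases $\rho\leq1+\delta$ and $\rho>1+\delta$ show that
\[
(\rho-1)\rho^{-N}\leq\delta\rho^{-N}+(1+\delta)^{1-N},
\]
whence $C_{0}\|(\rho(D)-1)v\|\leq\frac12V+Ce^{-c_{1}N}\|f\|_{B}$. As $V=\|v\|+e^{-N}\|f\|_{B}$, these estimates add up to
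\[
V\leq\tfrac12V+C\lambda^{-1/\nu}(E+NV)+Ce^{-c_{1}N}\|f\|_{B}.
\]
We insert \eqref{energy} and use $N\lambda^{-1/\nu}\leq\eps$ to get
\[
V\leq C\bigl(V\lambda^{-2/\nu}\|wPf\|_{M}\bigr)^{1/2}+C\eps V+Ce^{-c_{1}N}\|f\|_{B}.
\]
The first term on the right is at most $\frac14V+C^{2}\lambda^{-2/\nu}\|wPf\|_{M}$. The second is at most $\frac14V$ when $\eps$ is small. Absorbing the multiples of $V$ proves \eqref{key}.

\medskip
\noindent
\textbf{Step three}: iteration. Let $u\in G^{s}(U;P)$, and let $A$ be the constant in \eqref{iterates} for $K=\overline{B}$. For $0\leq k\leq N$ we have
\[
\bigl((2k)!\bigr)^{s}\leq(2N)^{2sk}\leq(2\eps)^{2sk}\lambda^{2k/\nu}.
\]
Since $C_{1}$ does not depend on $\eps$, we can now fix $\eps$ so small that \eqref{key} holds and $C_{1}A^{2}(2\eps)^{2s}\leq e^{-1}$. With $q=C_{1}\lambda^{-2/\nu}$ this gives
\[
q^{k}\|P^{k}u\|_{B}\leq Ae^{-k},\qquad0\leq k\leq N.
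\]
Apply \eqref{key} to $u,Pu,\dots,P^{N-1}u$ in turn, and note that $\|wP^{N}u\|_{M}\leq\|P^{N}u\|_{B}$. The result is
\begin{equation}\label{small}
\|wu\|_{M}\leq q^{N}\|P^{N}u\|_{B}+C_{1}e^{-c_{1}N}\sum_{k=0}^{N-1}q^{k}\|P^{k}u\|_{B}\leq Ce^{-c_{1}N}.
\end{equation}

\medskip
\noindent
\textbf{Step four}: the wave front set. Let $z=x-i\xi$, and write the Fourier variable as $\eta=\lambda\xi+\lambda^{1/2}\theta$. Since $\sigma\geq2$ we have $N\leq\lambda^{1/2}$, and so
\[
|\hat\gamma_{z}(\eta)|=(2\pi/\lambda)^{n/2}e^{-|\theta|^{2}/2},\qquad
\rho(\eta)^{N}\leq e^{N|\eta/\lambda-\xi_{0}|}\leq e^{N|\xi-\xi_{0}|+|\theta|}.
\]
Thus $\|M^{-1}\gamma_{z}\|\leq Ce^{N|\xi-\xi_{0}|}$. For $|\xi-\xi_{0}|<c_{1}/2$, \eqref{small} yields
\[
|\langle wu,\gamma_{z}\rangle|\leq\|wu\|_{M}\,\|M^{-1}\gamma_{z}\|\leq Ce^{-c_{1}N/2}.
\]
Let $\psi$ be as in Definition \ref{WF}, and choose $r>0$ such that $\psi=g=1$ on the ball $|y-x_{0}|<2r$. The function $(1-e^{-N})\psi u-wu$ vanishes on this ball and is bounded in $L^{1}$ uniformly in $\lambda$. For $|x-x_{0}|<r$ its scalar product with $\gamma_{z}$ is therefore $O(e^{-\lambda r^{2}/2})$. Since $N\geq\eps\lambda^{1/\sigma}-1$, we conclude that
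\[
|\langle\psi u,\gamma_{z}\rangle|\leq Ce^{-c_{1}N/2}+Ce^{-\lambda r^{2}/2}\leq C'e^{-c\lambda^{1/\sigma}},
\qquad c=\tfrac12\min(c_{1}\eps,r^{2}),
\]
for $|x-x_{0}|<r$, $|\xi-\xi_{0}|<c_{1}/2$ and $\lambda\geq\lambda_{0}(\eps)$. The left side never exceeds $\|\psi u\|_{L^{1}}$, so the final bound holds for all $\lambda\geq1$ with a larger $C'$. Hence $(x_{0},\xi_{0})\notin WF_{\sigma}(u)$. \qed

\begin{remark}\label{lower}
Theorem \ref{main} also holds for the Gevrey vectors of $\widetilde P=P+\sum_{j}b_{j}X_{j}+b_{0}$, where $b_{0},\dots,b_{m}\in G^{\sigma}(U)$ may be complex valued. Cut off the $b_{j}$ in the same way as the $a_{j\ell}$. Since $wX_{j}f=X_{j}h-(X_{j}w)f$, the bounds \eqref{Ma} and \eqref{dw} give
\[
\|wPf\|_{M}\leq\|w\widetilde Pf\|_{M}+C(E+NV).
\]
In Step one the additional term merges with $CNV(E+NV)$. So \eqref{energy} holds with $\widetilde P$ in place of $P$, and the other steps are unchanged.
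\end{remark}

\end{document}
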